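\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ir}{\overline{\alpha}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}

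\title{All normed spaces have at least nearly linear\\ fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every \(d\)-dimensional normed space contains a finite set in which each subset of density greater than \((\log d+O(1))/d\) spans a unit distance. Together with a recent theorem of Alon, Buci\'c and Davies, this determines the smallest fractional chromatic number of a \(d\)-dimensional normed space up to a logarithmic factor.
\end{abstract}

\section{Introduction}
How many points can always be selected from a set of \(n\) points so that no two of them are at distance one? This density version of the Hadwiger--Nelson problem goes back to Larman and Rogers~\cite{LR} and Erd\H{o}s~\cite{Erdos}, and it makes sense in every normed space \(X=(\R^{d},\norm{\cdot})\). A subset of \(X\) is called \emph{independent} if it has no two points at distance \(1\). For a finite set \(P\subseteq X\), let \(\alpha(P)\) be the largest size of an independent subset of \(P\). The \emph{independence ratio} of \(X\) is
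\[
\ir(X)=\inf\left\{\frac{\alpha(P)}{\abs{P}}:P\subseteq X\text{ is finite and nonempty}\right\}.
\]
Let \(\chi(X)\) be the chromatic number of the unit distance graph of \(X\), and let \(\chi_{f}(X)\) be the supremum of the fractional chromatic numbers of its finite subgraphs. Then \(\chi(X)\ge\chi_{f}(X)\ge1/\ir(X)\). For Euclidean spaces, Frankl and Wilson~\cite{FW} proved that the independence ratio is exponentially small in the dimension. In the Euclidean plane, Matolcsi, Ruzsa, Varga and Zs\'amboki~\cite{MRVZ} showed that it is at most \(1/4\), D\'ucz and Varga~\cite{DV} made this inequality strict, and Li and Su~\cite{LS} identified it with the supremum of the upper densities of measurable independent sets.

The chromatic number of other norms was first studied by Chilakamarri~\cite{Chilakamarri}. F\"uredi and Kang~\cite{FK} showed that \(\chi(X)\) is always at most exponential in \(d\), and the Frankl--Wilson construction gives an exponential lower bound whenever the norm is invariant under permutations of the coordinates. Most norms behave very differently. Following work of Alon, Buci\'c and Sauermann~\cite{ABS}, Alon, Buci\'c and Davies~\cite{ABD} recently proved that a typical norm on \(\R^{d}\), in the sense of Baire category, satisfies \(\chi(X)\le2d\). For such a norm, every finite set has an independent subset of density at least \(1/(2d)\).

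It remains to decide whether some norm does substantially better than a typical one. A conjecture of Petty~\cite{Petty} asserts that every \(d\)-dimensional normed space contains \(d+1\) equidistant points, and thus predicts \(\ir(X)\le1/(d+1)\). To our knowledge, equilateral sets have so far been the only source of bounds on \(\ir(X)\) that hold for all norms and tend to zero with \(d\). Brass~\cite{Brass} and Dekster~\cite{Dekster} proved that the largest equilateral set grows with the dimension, and Swanepoel and Villa~\cite{SV} found \(\exp(c\sqrt{\log d})\) equidistant points in every \(d\)-dimensional space; see also the survey~\cite{Swanepoel}. This gives \(\ir(X)\le\exp(-c\sqrt{\log d})\), which is larger than any negative power of \(d\). Two obstacles stand in the way. A general norm has no rotations and very few exact unit distances, and analytic bounds for measurable sets say nothing directly about finite sets.

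We prove the bound predicted by Petty's conjecture up to a logarithmic factor, with no assumption on the norm. All logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) such that every normed space \(X\) of dimension \(d\ge2\) contains a finite nonempty set \(P\) with
\[
\alpha(P)\le\frac{\log d+C}{d}\,\abs{P}.
\]
Consequently,
\[
\frac{d}{\log d+C}\le\inf_{\dim X=d}\chi_{f}(X)\le2d,
\]
where the upper bound is that of~\cite{ABD}.
\end{theorem}
Thus the extremal fractional chromatic number is \(d^{1-o(1)}\), and the extremal independence ratio is \(d^{-1+o(1)}\). We have not been able to decide whether the logarithm is necessary.

\section{Proof of the main result}

We begin with notation. The symbol \(\norm{\cdot}\) always refers to the norm of \(X\), distances are measured in this norm, and \(S_{X}\) is its unit sphere. The standard inner product of \(\R^{d}\) is \(\ip{\cdot}{\cdot}\). A point \(\bu\in S_{X}\) is \emph{smooth} if the norm is differentiable at \(\bu\). Its gradient \(\bn(\bu)\) is then called the \emph{normal} at \(\bu\), and it satisfies \(\ip{\bn(\bu)}{\bu}=1\) and \(\abs{\ip{\bn(\bu)}{\bx}}\le\norm{\bx}\) for all \(\bx\). For a symmetric Borel probability measure \(\mu\) on \(S_{X}\) and a bounded Borel function \(f\) on \(\R^{d}\), write
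\[
\widehat{\mu}(\bxi)=\int\cos\ip{\bxi}{\bu}\,d\mu(\bu),\qquad T_{\mu}f(\bx)=\int f(\bx+\bu)\,d\mu(\bu).
\]
The standard Gaussian measure on \(\R\) is denoted by \(\gamma\) and its density by \(\varphi\). All constants implicit in \(O(\cdot)\) are absolute.

\subsection{Some useful tools}

We need the following rounding theorem of Chekuri, Vondr\'ak and Zenklusen~\cite[Theorem 1.1]{CVZ}, stated here for linear matroids and with Edmonds' description of the matroid polytope.

\begin{theorem}[\cite{CVZ}]\label{thm:rounding}
Let \(\bn_{1},\ldots,\bn_{M}\in\R^{d}\) and \(x_{1},\ldots,x_{M}\in[0,1]\). Suppose that \(\sum_{i\in J}x_{i}\le\dim\spn\{\bn_{i}:i\in J\}\) for every \(J\subseteq[M]\). Then there is a random set \(S\subseteq[M]\) such that \((\bn_{i})_{i\in S}\) is always linearly independent and
\[
\Prob(S\cap J=\emptyset)\le\prod_{i\in J}(1-x_{i})\qquad\text{for every }J\subseteq[M].
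\]
\end{theorem}

The next statement is the usual Fourier form of Hoffman's eigenvalue bound; see~\cite{BDOV}. We give the short proof of the version that we use.

\begin{lemma}\label{lem:hoffman}
Let \(\mu\) be a symmetric probability measure on \(S_{X}\) with \(\widehat{\mu}\ge-\lambda\) everywhere, where \(\lambda\ge0\). For every \(\varepsilon>0\), there is \(R>0\) such that every Borel function \(f:\R^{d}\to[0,1]\) vanishing outside \(B=[0,R]^{d}\) satisfies
\[
[f\,T_{\mu}f]_{B}\ge(1-\varepsilon)[f]_{B}^{2}-\lambda[f]_{B},
\]
where \([\,\cdot\,]_{B}\) denotes the average over \(B\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hoffman}]
Choose \(D\) with \(S_{X}\subseteq(-D,D)^{d}\), put \(R'=R+D\), and take \(R\) so large that \((R/R')^{d}\ge1-\varepsilon\). Extend \(f\) periodically by the lattice \(R'\Z^{d}\), and let \(c_{\bk}\), \(\bk\in\Z^{d}\), be the Fourier coefficients of the extension. No point of \(B\) is at distance \(1\) from another lattice translate of \(B\). Hence Parseval's identity gives
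\[
\frac{1}{R'^{d}}\int f\,T_{\mu}f=\sum_{\bk\in\Z^{d}}\abs{c_{\bk}}^{2}\,\widehat{\mu}\Bigl(\frac{2\pi\bk}{R'}\Bigr)\ge\Bigl(\frac{1}{R'^{d}}\int f\Bigr)^{2}-\frac{\lambda}{R'^{d}}\int f^{2}.
\]
Multiply by \((R'/R)^{d}\) and use \(f^{2}\le f\).
\end{proof}

Exact unit distances will come from Brouwer's fixed point theorem, as in the work of Brass~\cite{Brass} and Dekster~\cite{Dekster}. Common unit neighbors of many points in an arbitrary norm were also constructed in~\cite{ABS,GST}.

\begin{lemma}\label{lem:neighbor}
Let \(\bu_{1},\ldots,\bu_{s}\in S_{X}\) be smooth points with linearly independent normals, and let \(\rho>0\). For every sufficiently small \(\delta>0\), the following holds. Whenever \(\norm{\bw_{1}},\ldots,\norm{\bw_{s}}\le\delta\), there is a point \(\by\) such that \(\norm{\by}\le\rho\) and \(\norm{\bu_{i}+\bw_{i}-\by}=1\) for all \(1\le i\le s\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:neighbor}]
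Choose \(\bv_{1},\ldots,\bv_{s}\) so that the matrix \((\ip{\bn(\bu_{i})}{\bv_{j}})_{i,j}\) is the identity, and put \(\by(t)=\sum_{j}t_{j}\bv_{j}\) for \(t\in\R^{s}\). By differentiability, there is \(\theta>0\) such that, for every \(t\in[-\theta,\theta]^{s}\) and every \(i\),
\[
\norm{\by(t)}\le\rho\qquad\text{and}\qquad\bigl\lvert\norm{\bu_{i}-\by(t)}-1+t_{i}\bigr\rvert\le\frac{\theta}{2}.
\]
If \(\delta\le\theta/2\), then the continuous map
\(
t\mapsto\bigl(\norm{\bu_{i}+\bw_{i}-\by(t)}-1+t_{i}\bigr)_{i=1}^{s}
\)
sends \([-\theta,\theta]^{s}\) into itself. At a fixed point \(t\), the point \(\by(t)\) is as required.
\end{proof}

The remaining two lemmas produce a measure on \(S_{X}\) to which all of these tools apply. The first is a one-dimensional estimate. Its point is that the error is uniform in the frequency \(\omega\).

\begin{lemma}\label{lem:line}
There is an absolute constant \(C_{1}\) such that, for every convex Lipschitz function \(N:\R\to(0,\infty)\) and every \(\omega\in\R\),
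\[
\int N(t)^{2}\cos\Bigl(\frac{\omega t}{N(t)}\Bigr)\,d\gamma(t)\ge-C_{1}\int t\,(N^{2})'(t)\,d\gamma(t).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
After dividing \(N\) and \(\omega\) by \(N(0)\), we may assume that \(N(0)=1\). Let \(\beta\) be a subgradient of \(N\) at \(0\), and write
\[
Q(t)=N(t)^{2}=1+2\beta t+r(t),\qquad\kappa=\int tQ'(t)\,d\gamma=\int tr'(t)\,d\gamma.
\]
The function \(r\) is convex and \(r(0)=0\). From \(N(t)\ge1+\beta t\) and \(N^{2}\ge2N-1\), we see that \(r\ge0\), and that \(r(t)\ge\beta^{2}t^{2}\) when \(\beta t\ge0\). Convexity gives \(r(t)\le tr'(t)\) almost everywhere. Together with Gaussian integration by parts, these facts yield
\[
\frac{\beta^{2}}{2}\le\int r\,d\gamma\le\kappa,\qquad\int t^{2}r\,d\gamma=\int(r+tr')\,d\gamma\le2\kappa.
\]
Therefore the nonnegative function
\[
e(t)=(1+t^{2})r(t)+tr'(t)+\beta^{2}(1+t^{2})^{3}
\]
satisfies \(\int e\,d\gamma=O(\kappa)\).

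Let \(J\) be the set of all \(t\) with \((1+t^{2})(2\abs{\beta t}+r(t))<1/10\). The left side is continuous, vanishes at \(0\), and is monotone on each half-line, so \(J\) is an open interval containing \(0\). Outside \(J\), we have \(e\ge1/1600\), and hence \(Q\le2+\beta^{2}t^{2}+r=O(e)\). Thus
\begin{equation}\label{eq:outside}
\int_{\R\setminus J}Q\,d\gamma=O(\kappa).
\end{equation}

We now work on \(J\). Put \(v=Q-1\). Both \((1+t^{2})\abs{v}\) and \((1+t^{2})\abs{\beta t}\) are at most \(1/10\) on \(J\), and the square of each is \(O(e)\) there. Let \(h(t)=t/N(t)=tQ^{-1/2}\) and \(p(s)=4s-s^{3}\). Taylor expansion gives, almost everywhere on \(J\),
\begin{align*}
1+\beta p(h)&=1+\beta p(t)+O\bigl((1+t^{2})\abs{\beta t}\abs{v}\bigr)=1+\beta(4t-t^{3})+O(e),\\
\frac{\varphi(h)}{\varphi(t)}&=\exp\Bigl(\frac{t^{2}v}{2Q}\Bigr)=1+\beta t^{3}+O(e),\\
h'&=Q^{-3/2}\Bigl(1+\beta t+r-\frac{tr'}{2}\Bigr)=1-2\beta t+O(e).
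\end{align*}
The first two of these quantities are \(O(1)\) on \(J\). Multiplying all three, we obtain
\begin{equation}\label{eq:pointwise}
\bigl(1+\beta p(h)\bigr)\frac{\varphi(h)}{\varphi(t)}\,h'=1+2\beta t+O(e)=Q+O(e).
\end{equation}

Let \(s_{-}<0<s_{+}\) be the limits of \(h\) at the two ends of \(J\). They exist in \([-\infty,\infty]\), since \(h\) is continuous and \(\abs{Q-1}\le1/10\) on \(J\). The function \(h\) is locally Lipschitz, so the substitution \(s=h(t)\) is valid for continuous integrands, whether or not \(h\) is monotone. By~\eqref{eq:outside} and~\eqref{eq:pointwise}, every continuous function \(\psi:\R\to[-1,1]\) satisfies
\begin{equation}\label{eq:substitution}
\int Q\,\psi(h)\,d\gamma=\int_{s_{-}}^{s_{+}}\psi(s)\bigl(1+\beta p(s)\bigr)\,d\gamma(s)+O(\kappa).
\end{equation}

It remains to restore the tails. Put \(Z=\R\setminus(s_{-},s_{+})\). The Cauchy--Schwarz inequality and \(\beta^{2}\le2\kappa\) give
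\begin{equation}\label{eq:tail}
\int_{Z}\abs{\beta p}\,d\gamma=O\bigl(\abs{\beta}\sqrt{\gamma(Z)}\bigr)\le\frac{\gamma(Z)}{2}+O(\kappa).
\end{equation}
Take \(\psi=1\) in~\eqref{eq:substitution}. The left side is at least \(1\). Since \(p\) is odd, \eqref{eq:tail} shows that the right side is at most \(1-\gamma(Z)/2+O(\kappa)\). Hence \(\gamma(Z)=O(\kappa)\), and by~\eqref{eq:tail} the integral on the right of~\eqref{eq:substitution} may be extended to \(\R\) with an error \(O(\kappa)\). Finally, take \(\psi(s)=\cos\omega s\). Using once more that \(p\) is odd, we get
\[
\int Q\cos(\omega h)\,d\gamma=\exp(-\omega^{2}/2)+O(\kappa),
\]
which proves the lemma.
\end{proof}

The next lemma is the main geometric ingredient. Its second assertion is an analogue of the subspace concentration inequality for cone-volume measures; see~\cite{BLYZ}. We need that inequality and the Fourier bound for one and the same measure.

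\begin{lemma}\label{lem:measure}
Let \(d\ge2\). After a linear change of coordinates, there is a symmetric probability measure \(\mu\), carried by the smooth points of \(S_{X}\), such that
\begin{enumerate}
\item[\textup{(i)}] \(\widehat{\mu}(\bxi)\ge-2C_{1}/d\) for every \(\bxi\in\R^{d}\);
\item[\textup{(ii)}] \(\mu\{\bu:\bn(\bu)\in\Lambda\}\le(\dim\Lambda)/d\) for every linear subspace \(\Lambda\subseteq\R^{d}\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Let \(\bg\) be a standard Gaussian vector in \(\R^{d}\), and put \(Q(\bx)=\norm{\bx}^{2}\). This function is convex and differentiable almost everywhere. We use the \(\ell\)-position of the norm~\cite{FT,GM}. The quantity \(\E Q(A\bg)\) is a continuous function of the matrix \(A\) and tends to infinity with \(A\), so it has a minimum on the matrices of determinant \(1\). Change coordinates so that the minimum is attained at the identity. If \(\tr H=0\), differentiating \(\E Q(\exp(tH)\bg)\) at \(t=0\), by dominated convergence, gives \(\E\ip{\nabla Q(\bg)}{H\bg}=0\). Since also \(\ip{\nabla Q(\bx)}{\bx}=2Q(\bx)\), every matrix \(H\) satisfies
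\begin{equation}\label{eq:position}
\E\ip{\nabla Q(\bg)}{H\bg}=\frac{2\tr H}{d}\,\E Q(\bg).
\end{equation}
Define \(\mu\) by
\[
\int f\,d\mu=\frac{\E\bigl(Q(\bg)f(\bg/\norm{\bg})\bigr)}{\E Q(\bg)}.
\]
It is symmetric, and it is carried by smooth points because the norm is homogeneous and differentiable almost everywhere.

For (i), write \(\bxi=\omega\be\) with \(\ip{\be}{\be}=1\), and decompose \(\bg=\bg'+t\be\) with \(\bg'\) orthogonal to \(\be\). Then \(t\) has law \(\gamma\) and is independent of \(\bg'\). Since \(d\ge2\), almost surely \(\bg'\ne\boldsymbol{0}\), so \(N(t)=\norm{\bg'+t\be}\) is positive, convex and Lipschitz. Apply Lemma~\ref{lem:line}, average over \(\bg'\), and use~\eqref{eq:position} with \(H\) the orthogonal projection onto \(\R\be\). We obtain
\[
\widehat{\mu}(\bxi)\,\E Q(\bg)\ge-C_{1}\,\E\ip{\nabla Q(\bg)}{t\be}=-\frac{2C_{1}}{d}\,\E Q(\bg).
\]

For (ii), let \(\Pi\) be the orthogonal projection onto \(\Lambda\). Write \(\bx^{*}=\bx-2\Pi\bx\) and \(F(\bx)=\ip{\nabla Q(\bx)}{\Pi\bx}\), and let \(\Omega\) be the set of nonzero points \(\bx\) at which \(\nabla Q(\bx)\) exists and lies in \(\Lambda\). We claim that, whenever \(Q\) is differentiable at both \(\bx\) and \(\bx^{*}\),
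\begin{equation}\label{eq:reflection}
F(\bx)+F(\bx^{*})\ge2Q(\bx)\mathbf{1}_{\Omega}(\bx)+2Q(\bx^{*})\mathbf{1}_{\Omega}(\bx^{*}).
\end{equation}
Consider the convex function \(q(t)=Q(\bx-\Pi\bx+t\Pi\bx)\). We have \(F(\bx)=q'(1)\) and \(F(\bx^{*})=-q'(-1)\). Their sum is nonnegative, which proves the claim when neither point is in \(\Omega\). Suppose that \(\bx\in\Omega\). Then \(F(\bx)=\ip{\nabla Q(\bx)}{\bx}=2Q(\bx)\). Moreover, the normal \(\bn\) at \(\bx/\norm{\bx}\) belongs to \(\Lambda\), so
\[
\norm{\bx^{*}}\ge\abs{\ip{\bn}{\bx^{*}}}=\abs{\ip{\bn}{\bx}}=\norm{\bx}.
\]
Thus \(q(-1)\ge q(1)\), and convexity gives \(F(\bx^{*})=-q'(-1)\ge0\). The same statements hold with \(\bx\) and \(\bx^{*}\) interchanged, and~\eqref{eq:reflection} follows in all cases.

The vectors \(\bg\) and \(\bg^{*}\) have the same law. Taking expectations in~\eqref{eq:reflection} and using~\eqref{eq:position} with \(H=\Pi\), we get
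\[
2\,\E\bigl(Q(\bg)\mathbf{1}_{\Omega}(\bg)\bigr)\le\E F(\bg)=\frac{2\dim\Lambda}{d}\,\E Q(\bg).
\]
This is (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix the coordinates and the measure \(\mu\) of Lemma~\ref{lem:measure}. Put \(T=T_{\mu}\), \(\lambda=2C_{1}/d\) and \(\varepsilon=1/d\).

We shall build points in layers, placing each new point at distance exactly \(1\) from a random collection of earlier points. This is a geometric version of Zykov's construction~\cite{Zykov}. Constructions of abstract degenerate graphs with large fractional chromatic number appear in~\cite{ADN,BFSSZ}. Here the earlier points have to be seen in directions with linearly independent normals. The first step shows that this restriction costs almost nothing in comparison with \(d-1\) independent samples from \(\mu\).

\begin{lemma}\label{lem:sample}
There is a random tuple \(U\) of at most \(d\) smooth points of \(S_{X}\), always having linearly independent normals, such that every Borel function \(f:S_{X}\to[0,1]\) satisfies
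\[
\E\prod_{\bu\in U}\bigl(1-f(\bu)\bigr)\le\varepsilon+\exp\Bigl(-(d-1)\int f\,d\mu\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let \(M\ge2d^{3}\) be large, sample \(\bu_{1},\ldots,\bu_{M}\) independently from \(\mu\), and put \(\bn_{i}=\bn(\bu_{i})\). Call the sample \emph{good} if every nonzero subspace \(\Lambda\) spanned by some of the \(\bn_{i}\) satisfies
\begin{equation}\label{eq:good}
\abs{\{i:\bn_{i}\in\Lambda\}}\le M\Bigl(\frac{\dim\Lambda}{d}+\frac{1}{d^{2}}\Bigr).
\end{equation}
Each such subspace is spanned by the normals with indices in a set \(J_{0}\) of size at most \(d\). Fix \(J_{0}\) and condition on these normals. By Lemma~\ref{lem:measure}(ii), each of the remaining normals lies in their span \(\Lambda\) with probability at most \((\dim\Lambda)/d\), independently of the others. As \(\abs{J_{0}}\le M/(2d^{2})\), Hoeffding's inequality shows that~\eqref{eq:good} fails with probability at most \(\exp(-M/(2d^{4}))\). There are at most \((M+1)^{d}\) choices of \(J_{0}\). We may therefore fix \(M\) so that the sample is good with probability at least \(1-\varepsilon\).

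For a good sample, the numbers \(x_{i}=(d-1)/M\) satisfy the hypothesis of Theorem~\ref{thm:rounding}, because \((d-1)(s/d+1/d^{2})\le s\) for all \(s\ge1\). Let \(S\) be the random set supplied by that theorem. Its conditional law can be chosen to depend only on which subfamilies of \((\bn_{i})\) are linearly independent. There are finitely many possibilities, so this choice is measurable. For a sample that is not good, let \(S=\emptyset\). Set \(U=(\bu_{i})_{i\in S}\).

Condition on a good sample and write \(f_{i}=f(\bu_{i})\). In the expansion of
\[
\prod_{i\in S}(1-f_{i})=\prod_{i=1}^{M}\bigl((1-f_{i})+f_{i}\mathbf{1}_{\{i\notin S\}}\bigr),
\]
the indicator of each event \(S\cap J=\emptyset\) has a nonnegative coefficient. By Theorem~\ref{thm:rounding}, the conditional expectation is thus at most \(\prod_{i=1}^{M}(1-x_{i}f_{i})\). Averaging over the sample gives
\[
\E\prod_{\bu\in U}\bigl(1-f(\bu)\bigr)\le\varepsilon+\Bigl(1-\frac{d-1}{M}\int f\,d\mu\Bigr)^{M},
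\]
and the lemma follows.
\end{proof}

For \(\rho>0\), a \emph{\(\rho\)-layer} is a family \(K=(K_{\bx})_{\bx\in\R^{d}}\) of probability measures on a single countable set \(V\subseteq X\) with two properties: the function \(\bx\mapsto K_{\bx}(\{\bv\})\) is Borel for each \(\bv\in V\), and \(K_{\bx}\) is carried by points at distance at most \(\rho\) from \(\bx\). Since \(V\) is countable, \(K_{\bx}(I)=K_{\bx}(I\cap V)\) is a Borel function of \(\bx\) for every set \(I\subseteq X\). In this way a layer turns an arbitrary independent set into a measurable function. Rounding to a sufficiently fine lattice gives a \(\rho\)-layer, and an average of finitely many \(\rho\)-layers is again a \(\rho\)-layer.

We next construct, from any sufficiently fine layer, a new layer that an independent set must almost avoid wherever it is dense in the old one at distance \(1\).

\begin{lemma}\label{lem:layer}
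For every \(\rho>0\), there is \(\delta=\delta(\rho)\in(0,\rho]\) with the following property. For every \(\delta\)-layer \(K\), there is a \(\rho\)-layer \(K'\) such that, for all independent sets \(I\subseteq X\) and all \(\bx\in\R^{d}\),
\[
K'_{\bx}(I)\le2\varepsilon+\exp\Bigl(-(d-1)\int K_{\bx+\bu}(I)\,d\mu(\bu)\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Take \(U\) from Lemma~\ref{lem:sample}. Let \(\mathcal{E}_{\delta}\) be the event that \(U\) satisfies the conclusion of Lemma~\ref{lem:neighbor} with parameters \(\rho/2\) and \(\delta\). For tuples of a given length, this is a closed condition, by compactness of the ball of radius \(\rho/2\). The events \(\mathcal{E}_{\delta}\) increase as \(\delta\) decreases, and by Lemma~\ref{lem:neighbor} their union has probability \(1\). Choose \(\delta\in(0,\rho]\) with \(\Prob(\mathcal{E}_{\delta})\ge1-\varepsilon\).

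Let \(K\) be a \(\delta\)-layer on a countable set \(V\). Partition \(\R^{d}\) into countably many nonempty Borel cells of diameter at most \(\rho/2\). For every cell \(D\) and every finite set \(H\subseteq V\), choose a point \(\by(D,H)\) as follows. If some point is within distance \(\rho/2\) of a point of \(D\) and at distance exactly \(1\) from every point of \(H\), let \(\by(D,H)\) be such a point. Otherwise, let it be any point of \(D\). The chosen points form a countable set \(V'\).

Given \(\bx\), let \(D\) be its cell. Sample \(U\), and then, independently for each \(\bu\in U\), sample a point \(\bq_{\bu}\) from \(K_{\bx+\bu}\). Put \(H=\{\bq_{\bu}:\bu\in U\}\), and let \(K'_{\bx}\) be the law of \(\by(D,H)\). This law depends on \(\bx\) in a Borel way, and \(\norm{\by(D,H)-\bx}\le\rho\). Thus \(K'\) is a \(\rho\)-layer on \(V'\).

Almost surely, \(\norm{\bq_{\bu}-\bx-\bu}\le\delta\) for every \(\bu\in U\). On the event \(\mathcal{E}_{\delta}\), there is therefore a point within distance \(\rho/2\) of \(\bx\) that is at distance \(1\) from every point of \(H\). In that case \(\by(D,H)\) is also at distance \(1\) from every point of \(H\), so it can belong to an independent set \(I\) only if \(H\cap I=\emptyset\). Consequently,
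\[
K'_{\bx}(I)\le\varepsilon+\Prob(H\cap I=\emptyset)=\varepsilon+\E\prod_{\bu\in U}\bigl(1-K_{\bx+\bu}(I)\bigr).
\]
Lemma~\ref{lem:sample}, applied to \(f(\bu)=K_{\bx+\bu}(I)\), completes the proof.
\end{proof}

We now construct the set \(P\). Put \(\rho_{d}=1\), and define \(\rho_{j}=\delta(\rho_{j+1})\) for \(j=d-1,\ldots,1\). Let \(K^{1}\) be any \(\rho_{1}\)-layer. For \(2\le j\le d\), the average of \(K^{1},\ldots,K^{j-1}\) is a \(\rho_{j-1}\)-layer, and we let \(K^{j}\) be the \(\rho_{j}\)-layer obtained from this average by Lemma~\ref{lem:layer}. Take the cube \(B\) of Lemma~\ref{lem:hoffman}, and define probability measures \(w_{1},\ldots,w_{d}\) by
\[
w_{j}(I)=\frac{1}{\operatorname{vol}(B)}\int_{B}K^{j}_{\bx}(I)\,d\bx.
\]
Each of them is carried by a countable set, so there is a finite set \(V_{0}\subseteq X\) with \(w_{j}(V_{0})\ge1-\varepsilon\) for all \(j\). The additive group generated by \(V_{0}\) is isomorphic to \(\Z^{m}\) for some \(m\). Let \(P\) be a box in this group that is large enough to satisfy
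\[
\abs{P\setminus(P+\bv)}\le\varepsilon\abs{P}\qquad\text{for all }\bv\in V_{0}.
\]

Let \(A\subseteq P\) be a largest independent subset, and put \(\sigma=\abs{A}/\abs{P}>0\). Choose \(\bp\in P\) uniformly at random, and consider the independent set \(I=A-\bp\). From now on, expectations refer to this choice. For any \(\bv\in X\), we have \(\Prob(\bv\in I)=\abs{A\cap(P+\bv)}/\abs{P}\). This is always at most \(\sigma\), and it is at least \(\sigma-\varepsilon\) when \(\bv\in V_{0}\). The functions \(a_{j}(\bx)=K^{j}_{\bx}(I)\) have \([a_{j}]_{B}=w_{j}(I)\), and so
\begin{equation}\label{eq:mass}
\sigma-2\varepsilon\le\E[a_{j}]_{B}\le\sigma\qquad(1\le j\le d).
\end{equation}

Set \(\tau=(\log d)/(d-1)\), so that \(\exp(-(d-1)\tau)=\varepsilon\). Define
\[
b_{j}(\bx)=
\begin{cases}
a_{j}(\bx)&\text{if }\bx\in B\text{ and }\sum_{i<j}Ta_{i}(\bx)\le(j-1)\tau,\\
0&\text{otherwise,}
\end{cases}
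\qquad\text{and}\qquad b=\frac{1}{d}\sum_{j=1}^{d}b_{j}.
\]
If \(\sum_{i<j}Ta_{i}(\bx)>(j-1)\tau\), then \(j\ge2\), and Lemma~\ref{lem:layer} gives \(a_{j}(\bx)\le3\varepsilon\). Hence \(a_{j}-3\varepsilon\le b_{j}\le a_{j}\) on \(B\). By~\eqref{eq:mass}, we have \(\E[b_{j}]_{B}\le\sigma\) for every \(j\), and the number \(\sigma'=\E[b]_{B}\) satisfies
\[
\sigma-5\varepsilon\le\sigma'\le\sigma.
\]

We estimate \(\E[b\,Tb]_{B}\) from both sides. Since \(\mu\) is symmetric, \([b_{i}Tb_{j}]_{B}=[b_{j}Tb_{i}]_{B}\). Also \(Tb_{j}\le1\), and \(\sum_{i<j}Tb_{i}\le(j-1)\tau\) wherever \(b_{j}\ne0\). Therefore
\begin{equation}\label{eq:upper}
\E[b\,Tb]_{B}\le\frac{1}{d^{2}}\sum_{j=1}^{d}\bigl(1+2(j-1)\tau\bigr)\E[b_{j}]_{B}\le(\varepsilon+\tau)\sigma.
\end{equation}
On the other hand, \(b\) takes values in \([0,1]\) and vanishes outside \(B\). Lemma~\ref{lem:hoffman} and Jensen's inequality give
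\begin{equation}\label{eq:lower}
\E[b\,Tb]_{B}\ge(1-\varepsilon)\sigma'^{2}-\lambda\sigma'\ge\sigma^{2}-11\varepsilon\sigma-\lambda\sigma,
\end{equation}
where we used \(\sigma'^{2}\ge\sigma^{2}-2\sigma(\sigma-\sigma')\ge\sigma^{2}-10\varepsilon\sigma\) and \(\sigma'^{2}\le\sigma\). Comparing~\eqref{eq:upper} with~\eqref{eq:lower} and dividing by \(\sigma\), we conclude that
\[
\frac{\alpha(P)}{\abs{P}}=\sigma\le\tau+\lambda+12\varepsilon\le\frac{\log d+2C_{1}+13}{d}.
\]
The last step uses \(\tau\le(\log d+1)/d\), which follows from \(\log d\le d-1\). The first assertion of Theorem~\ref{thm:main} thus holds with \(C=2C_{1}+13\). The second follows from \(\abs{P}/\alpha(P)\le\chi_{f}(X)\le\chi(X)\) and the bound \(\chi(X)\le2d\) for typical norms~\cite{ABD}. \qed

\section{Concluding remarks}
Theorem~\ref{thm:main} has the following two consequences for an arbitrary normed space \(X\) of dimension \(d\ge2\).

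\begin{itemize}
\item \textbf{Sets of prescribed size.} Let \(f_{X}(n)\) be the minimum of \(\alpha(P)\) over all \(n\)-point sets \(P\subseteq X\). For the Euclidean plane, this is the function studied by Erd\H{o}s. Take as many disjoint translates of the set in Theorem~\ref{thm:main} as fit into \(n\) points, and choose the remaining points arbitrarily. Since \(\alpha\) is subadditive under unions, \(f_{X}(n)\le(\log d+C)n/d+O_{X}(1)\). For a typical norm, \(f_{X}(n)\ge n/(2d)\) by~\cite{ABD}.

\item \textbf{Nonmeasurable sets.} Let \(\nu\) be any finitely additive, translation-invariant probability measure defined on all subsets of \(X\). Then every independent set \(I\subseteq X\) has \(\nu(I)\le(\log d+C)/d\). Indeed, with \(P\) as in Theorem~\ref{thm:main}, each point of \(X\) lies in at most \(\alpha(P)\) of the sets \(I-\bp\) with \(\bp\in P\), and hence \(\abs{P}\nu(I)\le\alpha(P)\).
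\end{itemize}

We expect that \(\chi_{f}(X)\ge cd\) for some absolute constant \(c>0\), as Petty's conjecture would imply. The logarithm in our bound does not come from the geometry of the norm, since both estimates of Lemma~\ref{lem:measure} have order \(1/d\). It comes from the layers, in which each point is joined to at most \(d\) earlier points and no use is made of triangles. Martinsson~\cite{Martinsson} proved that triangle-free \(d\)-degenerate graphs have fractional chromatic number \(O(d/\log d)\), so a linear bound by means of \(d\)-degenerate graphs would have to use unit triangles. For abstract graphs, allowing larger cliques replaces \(\log d\) by an iterated logarithm~\cite{BFSSZ}. We do not know whether graphs of that kind can be realized by unit distances in every norm.

\begin{thebibliography}{99}

\bibitem{ADN} P.~Allen, A.~Dhawan, and J.~A. Noel. Sharp bounds for the fractional chromatic number of high-girth \(d\)-degenerate graphs. arXiv:2607.26271, 2026.

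\bibitem{ABD} N.~Alon, M.~Buci\'c, and J.~Davies. Hadwiger--Nelson problem for typical norms. arXiv:2609.36220, 2026.

\bibitem{ABS} N.~Alon, M.~Buci\'c, and L.~Sauermann. Unit and distinct distances in typical norms. \emph{Geom. Funct. Anal.}, 35:1--42, 2025.

\bibitem{BDOV} C.~Bachoc, E.~DeCorte, F.~M. de~Oliveira~Filho, and F.~Vallentin. Spectral bounds for the independence ratio and the chromatic number of an operator. \emph{Israel J. Math.}, 202:227--254, 2014.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang, and G.~Zhang. The logarithmic Minkowski problem. \emph{J. Amer. Math. Soc.}, 26:831--852, 2013.

\bibitem{BFSSZ} D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov, and S.~Zhang. Coloring small locally sparse degenerate graphs and related problems. arXiv:2601.15245, 2026.

\bibitem{Brass} P.~Brass. On equilateral simplices in normed spaces. \emph{Beitr\"age Algebra Geom.}, 40:303--307, 1999.

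\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348, 2009. Conference version in \emph{Proc. 51st IEEE Symposium on Foundations of Computer Science}, 2010.

\bibitem{Chilakamarri} K.~B. Chilakamarri. Unit-distance graphs in Minkowski metric spaces. \emph{Geom. Dedicata}, 37:345--356, 1991.

\bibitem{Dekster} B.~V. Dekster. Simplexes with prescribed edge lengths in Minkowski and Banach spaces. \emph{Acta Math. Hungar.}, 86:343--358, 2000.

\bibitem{DV} \'A.~D\'ucz and D.~Varga. A unit-distance graph in the plane with independence ratio below \(1/4\). arXiv:2606.28157, 2026.

\bibitem{Erdos} P.~Erd\H{o}s. Some combinatorial and metric problems in geometry. In \emph{Intuitive Geometry (Si\'ofok, 1985)}, pages 167--177. North-Holland, 1987.

\bibitem{FT} T.~Figiel and N.~Tomczak-Jaegermann. Projections onto Hilbertian subspaces of Banach spaces. \emph{Israel J. Math.}, 33:155--171, 1979.

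\bibitem{FW} P.~Frankl and R.~M. Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica}, 1:357--368, 1981.

\bibitem{FK} Z.~F\"uredi and J.-H. Kang. Covering the \(n\)-space by convex bodies and its chromatic number. \emph{Discrete Math.}, 308:4495--4500, 2008.

\bibitem{GM} A.~A. Giannopoulos and V.~D. Milman. Extremal problems and isotropic positions of convex bodies. \emph{Israel J. Math.}, 117:29--60, 2000.

\bibitem{GST} J.~Greilhuber, C.~Schildkraut, and J.~Tidor. More unit distances in arbitrary norms. \emph{Bull. Lond. Math. Soc.}, 57, 2025.

\bibitem{LR} D.~G. Larman and C.~A. Rogers. The realization of distances within sets in Euclidean space. \emph{Mathematika}, 19:1--24, 1972.

\bibitem{LS} S.~Li and Y.~Su. Every \(n\) points in the plane contain \((m_{1}+o(1))n\) points with no unit distance. arXiv:2610.15424, 2026.

\bibitem{Martinsson} A.~Martinsson. Triangle-free \(d\)-degenerate graphs have small fractional chromatic number. arXiv:2501.18238, 2025.

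\bibitem{MRVZ} M.~Matolcsi, I.~Z. Ruzsa, D.~Varga, and P.~Zs\'amboki. The fractional chromatic number of the plane is at least \(4\). arXiv:2311.10069, 2023.

\bibitem{Petty} C.~M. Petty. Equilateral sets in Minkowski spaces. \emph{Proc. Amer. Math. Soc.}, 29:369--374, 1971.

\bibitem{Swanepoel} K.~J. Swanepoel. Combinatorial distance geometry in normed spaces. In \emph{New Trends in Intuitive Geometry}, pages 407--458. Springer, 2018.

\bibitem{SV} K.~J. Swanepoel and R.~Villa. A lower bound for the equilateral number of normed spaces. \emph{Proc. Amer. Math. Soc.}, 136:127--131, 2008.

\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
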